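\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{THM}{THEOREM}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem{COR}[THM]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\done}{\ $\bullet$\medskip}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\one}{{\bf 1}}

\title{Sink-Stable Sets and the Exact Range of a Min-Max Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os, Frank and Kun proved a min-max formula for the maximum weight of the union of $k$ sink-stable sets of a digraph. We extend it to the problem of choosing $k$ dicut equivalent reorientations when each node pays a reward depending on how its edges are oriented. For rewards symmetric in the $k$ reorientations, we determine exactly when the formula holds. As a special case we obtain a min-max theorem for the union of $k$ Fries sets. For every family of rewards, symmetric or not, either the formula holds in all digraphs or the problem is {\bf NP}-hard. Without symmetry, it is undecidable which of the two occurs.
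\end{abstract}

\section{Introduction}

The theorem of Greene and Kleitman \cite{GK} expresses the largest size of a union of $k$ antichains of a poset as a minimum over families of chains. Erd\H os, Frank and Kun \cite{EFK} extended it to arbitrary digraphs. A {\bf dicut} of $D=(V,A)$ is a cut whose edges all go in the same direction. By a {\bf reorientation} of $D$ we always mean a digraph obtained by reversing some disjoint dicuts. A set of nodes is {\bf sink-stable} if it consists of sinks in some reorientation. The main theorem of \cite{EFK} states that, for $k\geq2$ and $w:V\to\Z_+$, the maximum weight of a union of $k$ sink-stable sets is
\begin{equation}\label{efk}
\min_y\Big\{k\sum_C y(C)\eta(C)+\sum_{v\in V}\Big(w(v)-\sum_{C:\,v\in V(C)}y(C)\Big)^+\Big\}.
\end{equation}
Here $y$ is a non-negative integer-valued function on the circuits, and $\eta(C)$ is the smaller of the numbers of forward and backward edges of $C$. This theorem and its companion for $k=1$ contain the min-max results of Bessy and Thomass\'e \cite{BT} and Seb\H o \cite{Se} on cyclic stable sets, and that of Abeledo and Atkinson \cite{AA} on the Clar number.

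B\'erczi-Kov\'acs and Frank \cite{BF} later proved a min-max theorem for a single reorientation in which sources are rewarded as well as sinks. It covers the Fries number too. These two theorems are the closest earlier results known to us.

Both problems have the same shape. We choose $k$ reorientations, and each node pays a reward that depends on the $k$ orientations of the edges at that node. Circulations give an upper bound on the total reward, of which \eqref{efk} is a special case. The present work determines for which rewards this bound is attained.

Suppose first that the rewards are symmetric in the $k$ reorientations. For each divisor $q$ of $k$ we define a finitely checkable property, called $q$-concavity, and prove that it implies the min-max formula, with a $1/q$-integral dual optimum (Theorem \ref{minmax}). The problems of \cite{EFK} and \cite{BF} belong to $q=1$. So does their common generalization, the union of $k$ source-sink pairs (Theorem \ref{sosi}).

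This result cannot be extended further. The formula holds for a family of symmetric rewards in all digraphs if and only if the members of the family are $q$-concave for a common $q$, and for every other family the problem is {\bf NP}-hard (Theorem \ref{main}). For example, maximizing the weight of the nodes that are sinks in at least $\ell$ of the $k$ reorientations is polynomial if $\ell$ divides $k$, and {\bf NP}-hard otherwise.

Finally, we drop symmetry. It remains true that either the formula always holds or the problem is {\bf NP}-hard (Theorem \ref{hard}). But the two cases can no longer be distinguished by any algorithm (Theorem \ref{undec}).

Several ideas are borrowed. Once it is translated into potentials, Theorem \ref{minmax} is a duality theorem for L-concave functions in the sense of Murota \cite{Mu}; we derive it directly from Frank's separation theorem. Splitting a potential by residues goes back to Minty \cite{Mi} and is also used in \cite{EFK}. The model for our dichotomy is that of Thapper and \v Zivn\'y \cite{TZ} for finite domains, and our hardness proof rests on \cite{KKR,KO}. Tractable cases governed by a modulus also occur in the work of Bodirsky, Martin and Mottet \cite{BMM} on constraints over the integers.

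\medskip
We close this section with notation. Digraphs are loopless, but parallel and opposite edges are allowed. Let $D^*=(V,A^*)$ arise from $D$ by adding a reverse copy of each edge. The members of $A^*$ are called {\bf arcs}, and $a'$ is the reverse of the arc $a$. Let $c:=\chi_A$ be the indicator function of $A$ on $A^*$, and let $E_v$ be the set of arcs entering $v$. We write $\widetilde z(X):=\sum[z(a):a\in X]$, $x^+:=\max\{x,0\}$, and $\Delta_\pi(uv):=\pi(v)-\pi(u)$ for a potential $\pi$ on $V$. A {\bf circulation} is a function $z:A^*\to\R$, of arbitrary sign, whose in-flow equals its out-flow at each node. Equivalently, $z\Delta_\pi=0$ for every $\pi$. Rounding a vector, and adding a number to it, are meant componentwise. The integer $k\geq1$ is fixed, except in Section \ref{tilings}.

\section{Reorientations and rewards}

An orientation is identified with the set $O\subseteq A^*$ of its arcs.

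\begin{LEMMA}[{\cite[Lemma 2.2]{EFK}}]
The reorientations of $D$ are precisely the sets $O$ with $\chi_O=c-\Delta_h$, where $h$ is an integer-valued potential with $\Delta_h\leq c$. $\bullet$
\end{LEMMA}

Such an $h$ will be called {\bf feasible}. To {\bf tie} two nodes is to join them by two opposite edges. Every feasible potential takes the same value on tied nodes.

A {\bf reward} on a finite set $E$ is an integer-valued function $f$ of $k$-tuples $X=(X_1,\dots,X_k)$ of subsets of $E$. It is {\bf symmetric} if permuting the $X_j$ does not change its value. An {\bf instance} $I$ is a digraph with a reward $f_v$ on $E_v$ for every node $v$. We put
$$\opt(I):=\max\Big\{\sum_{v\in V}f_v(O_1\cap E_v,\dots,O_k\cap E_v):\ O_1,\dots,O_k\hbox{ reorientations}\Big\}.$$
For a family $\Gamma$ of rewards, $I$ is a {\bf $\Gamma$-instance} if each $f_v$ is either zero or a positive integer multiple of a copy of a member of $\Gamma$. The copy is placed on a subset of $E_v$ and ignores the other arcs.

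For circulations $z_1,\dots,z_k$, let
$$\Psi(z_1,\dots,z_k):=\sum_j\widetilde z_j(A)+\sum_{v\in V}\max_X\Big\{f_v(X)-\sum_j\widetilde z_j(X_j)\Big\}.$$
Let $\opt^*(I)$ be the infimum of $\Psi$, and write $\Psi(z):=\Psi(z,\dots,z)$. We say that $\Gamma$ {\bf obeys the formula} if $\opt(I)=\opt^*(I)$ for every $\Gamma$-instance $I$.

\begin{LEMMA}\label{lp}
The infimum $\opt^*(I)$ is attained. It equals the maximum of $\sum_v{\bf E}f_v(X^v)$ over real potentials $\pi_1,\dots,\pi_k$ and random tuples $X^v$ of subsets of $E_v$ satisfying
\begin{equation}\label{mean}
\Pr(a\in X^v_j)=c(a)-\Delta_{\pi_j}(a)\qquad(v\in V,\ a\in E_v,\ 1\leq j\leq k).
\end{equation}
In particular $\opt(I)\leq\opt^*(I)$. If the rewards are symmetric, then $\opt^*(I)=\min_z\Psi(z)$.
\end{LEMMA}

\Proof The maximum is a bounded linear program in the potentials and the probabilities of the tuples. Any $k$ reorientations give a solution. Attach a multiplier $z_j(a)$ to \eqref{mean}. As $\pi_j$ is unrestricted, $z_j$ has to be a circulation, and the dual objective is then $\Psi$. For symmetric rewards, $\Psi$ is convex and invariant under permutations of its arguments, so all $z_j$ may be replaced by their average.\done

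Let $f$ be a symmetric reward on $E$. The {\bf load} of a tuple is $\Sigma X:=\sum_j\chi_{X_j}$. Up to order, each $m\in\{0,\dots,k\}^E$ is the load of exactly one tuple forming a chain under inclusion. Let $\widehat f(m)$ be the reward of this chain.

We use two functions on $[0,k]^E$. The first, $\overline f$, is the least concave function with $\overline f(\Sigma X)\geq f(X)$ for all $X$. Equivalently, $\overline f(x)$ is the largest expected reward of a random tuple with expected load $x$. The second is defined for a divisor $q$ of $k$:
$$f^q(x):=\int_0^1\widehat f\big(q\lfloor x/q+t\rfloor\big)\,dt.$$
Both are continuous and piecewise linear. The mean of $q\lfloor x/q+t\rfloor$ is $x$, and hence $f^q\leq\overline f$. We call $f$ {\bf $q$-concave} if equality holds, that is, if
$$f^q\hbox{ is concave}\qquad\hbox{and}\qquad f(X)\leq f^q(\Sigma X)\hbox{ for every }X.$$
This property is preserved by positive multiples and by adding ignored arcs.

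It is also a finite condition. Indeed, $f^q$ is concave if and only if $g(m):=\widehat f(qm)$ is L$^\natural$-concave, that is,
$$g(m)+g(m')\leq g(\lceil(m+m')/2\rceil)+g(\lfloor(m+m')/2\rfloor)$$
for all $m,m'\in\{0,\dots,k/q\}^E$; see \cite[Chapter 7]{Mu}. For $k=1$, the $1$-concave rewards are the supermodular set-functions, by a theorem of Lov\'asz \cite{Lo}.

Taking every $\pi_j$ equal to $\pi/k$ in Lemma \ref{lp}, and permuting the tuples randomly, we obtain for symmetric rewards that
\begin{equation}\label{weak}
\opt^*(I)\geq\sum_v\overline f_v\big((kc-\Delta_\pi)|_{E_v}\big)\quad\hbox{for every real $\pi$ with }\Delta_\pi\leq kc.
\end{equation}

\section{Optimal $k$-tuples of reorientations}

Our tool in this section is the discrete separation theorem.

\begin{THM}[Frank \cite{Fr}]\label{sep}
Let $p:2^U\to\Z\cup\{-\infty\}$ be supermodular and $b:2^U\to\Z\cup\{\infty\}$ submodular, with $p(\emptyset)=b(\emptyset)=0$ and $p\leq b$. Then there is a $y\in\Z^U$ with $p\leq\widetilde y\leq b$. $\bullet$
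\end{THM}

\begin{THM}\label{minmax}
Let $q$ be a divisor of $k$, and suppose that every reward of $I$ is symmetric and $q$-concave. Then
$$\opt(I)=\min\Big\{k\widetilde z(A)+\sum_{v\in V}\max_X\Big[f_v(X)-\sum_j\widetilde z(X_j)\Big]:\ z\hbox{ a circulation},\ qz\hbox{ integral}\Big\}.$$
\end{THM}

\Proof By Lemma \ref{lp}, only $\max\geq\min$ needs proof. Let $r:=k/q$ and $g_v(x):=f_v^q(qx)$. This is a concave function on the box $[0,r]^{E_v}$. For an integer-valued $\pi$ with $\Delta_\pi\leq rc$, put
$$m:=rc-\Delta_\pi,\qquad m_v:=m|_{E_v},\qquad\Phi(\pi):=\sum_vg_v(m_v).$$
Note that $0\leq m\leq r$, since $m(a)+m(a')=r$. Choose $\pi$ to maximize $\Phi$.

The potentials $h_j:=\lfloor(\pi+j)/r\rfloor$, $0\leq j<r$, are feasible, and their sum is $\pi$. The corresponding reorientations satisfy
$$\chi_{O_j}(uv)=\lfloor(\pi(v)+m(uv)+j)/r\rfloor-\lfloor(\pi(v)+j)/r\rfloor.$$
Thus the sets $O_j\cap E_v$ are upper level sets of $m_v$, and they form a chain with load $m_v$. Taking each $O_j$ exactly $q$ times, we obtain $\opt(I)\geq\Phi(\pi)$.

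To construct $z$, add a new element $o_v$ to $E_v$, and call the resulting set $U_v$. For $\xi\in[0,1]^{U_v}$, let $\zeta(\xi):=\xi|_{E_v}-\xi(o_v)$. For $Z\subseteq U_v$ define
$$p_v(Z):=g_v(m_v+\zeta(\chi_Z))-g_v(m_v),$$
with value $-\infty$ if $m_v+\zeta(\chi_Z)$ is outside the box.

\begin{CLAIM}
If $x=m_v+\zeta(\xi)$ is in the box, then
\begin{equation}\label{level}
g_v(x)-g_v(m_v)=\int_0^1p_v(\{\xi\geq t\})\,dt.
\end{equation}
Moreover, $p_v$ is supermodular.
\end{CLAIM}

\Proof The function $s\mapsto\lfloor x+s\rfloor-\lfloor s\rfloor$ has period $1$, and its values lie in the box. By definition, $g_v(x)$ is the mean of $g_v$ over these values. At $s=\xi(o_v)+1-t$, where $0<t\leq1$, the value is $m_v+\zeta(\chi_{\{\xi\geq t\}})$. This proves \eqref{level}. If $p_v(Z)$ and $p_v(Z')$ are finite, apply \eqref{level} to $\xi=(\chi_Z+\chi_{Z'})/2$. The concavity of $g_v$ gives $p_v(Z)+p_v(Z')\leq p_v(Z\cap Z')+p_v(Z\cup Z')$.\done

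Let $U$ be the union of the disjoint sets $U_v$, and let $p(Z):=\sum_vp_v(Z\cap U_v)$. For $S\subseteq V$, let $U(S)$ consist of the elements $o_v$ with $v\in S$ and the arcs with tail in $S$. Either $p(U(S))=-\infty$, or $p(U(S))=\Phi(\pi+\chi_S)-\Phi(\pi)\leq0$. Define $b$ to be $0$ on the sets $U(S)$ and $\infty$ elsewhere. Then $b$ is submodular and $p\leq b$, so Theorem \ref{sep} provides an integral $y$ with $p\leq\widetilde y\leq b$.

For every $v$ we have $\widetilde y(U_v)\geq p_v(U_v)=0$ and $\widetilde y(U(\{v\}))\leq0$. Both families of sets partition $U$, so all these inequalities are equalities. Hence the in-flow and the out-flow of $y$ at $v$ both equal $-y(o_v)$, and $y|_{A^*}$ is a circulation.

Every $x$ in the box that is close to $m_v$ has the form $m_v+\zeta(\xi)$. By \eqref{level},
$$g_v(x)-g_v(m_v)\leq\int_0^1\widetilde y(\{\xi\geq t\})\,dt=\sum_{a\in E_v}y(a)(x(a)-m(a)).$$
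By concavity, the inequality between the two ends holds throughout the box. Put $z:=y|_{A^*}/q$. Since $f_v(X)\leq g_v(\Sigma X/q)$, we get
$$\Psi(z)\leq r\widetilde y(A)+\sum_vg_v(m_v)-\sum_{a\in A^*}y(a)m(a)=\Phi(\pi),$$
where the last step uses that $y|_{A^*}$ is a circulation. $\bullet$\done

\noindent{\bf Remark.} The function $\Phi$ is L-concave. Given evaluation oracles for the rewards, it can therefore be maximized in polynomial time \cite[Section 10.3]{Mu}, and the proof turns a maximizer into $k$ optimal reorientations. Already for $k=1$ this goes beyond sources and sinks. For instance, one can maximize any sum of convex functions of the in-degrees over the reorientations of $D$.

\section{Sinks, sources and the Fries number}

For sinks and sources, the dual side can be expressed by circuits. A di-circuit $K$ of $D^*$ is either a pair $\{a,a'\}$ or a circuit of $D$ with a direction of traversal. Its {\bf value} is $|K\cap A|$. It is {\bf marked} if each of its arcs carries one mark, placed at its head or at its tail.

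For a family ${\cal K}$ of marked di-circuits, with repetitions allowed, let $\varphi({\cal K})$ be the total value. Let $P(v)$ and $N(v)$ be the numbers of head marks and of tail marks at $v$.

\begin{THM}\label{sosi}
Let $D$ have no isolated nodes, and let $w,w_1,w_2:V\to\Z_+$. For $k$ reorientations, let $S$ be the set of nodes that are sinks in at least one of them, and $T$ the set of nodes that are sources in at least one. Then
\begin{align}
\max\{\widetilde w_1(S)+\widetilde w_2(T)\}&=\min_{\cal K}\Big\{k\varphi({\cal K})+\sum_v\big[(w_1(v)-P(v))^++(w_2(v)-N(v))^+\big]\Big\},\label{sa}\\
\max\widetilde w(S\cup T)&=\min_{\cal K}\Big\{k\varphi({\cal K})+\sum_v\big(w(v)-\min\{P(v),N(v)\}\big)^+\Big\}.\label{sb}
\end{align}
\end{THM}

\Proof Every reorientation contains exactly $|K\cap A|$ arcs of a di-circuit $K$. It contains all arcs entering its sinks and all arcs leaving its sources. Since each arc of a member of ${\cal K}$ has only one mark, $\widetilde P(S)+\widetilde N(T)\leq k\varphi({\cal K})$. This gives $\max\leq\min$ in both formulas.

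For a tuple $X$ at $v$, let $s$ and $t$ be the numbers of indices $j$ with $X_j=E_v$ and with $X_j=\emptyset$. The rewards in question are
$$w_1(v)\min\{1,s\}+w_2(v)\min\{1,t\}\qquad\hbox{and}\qquad w(v)\min\{1,s+t\}.$$
For $x=\Sigma X$ we have $s\leq\min x$ and $t\leq k-\max x$, with equality for chains. Now let $x$ be real, and round it as in the definition of $f^1$. Each of $\min x$, $k-\max x$ and their sum is then rounded to one of two consecutive integers, and keeps its mean. Hence $f_v^1$ is obtained by substituting $\min x$ for $s$ and $k-\max x$ for $t$. It follows that both rewards are $1$-concave.

Let $z$ be an integral optimum in Theorem \ref{minmax}. If $z(a)>0$, take $z(a)$ copies of $a$, marked at the head. If $z(a)<0$, take $|z(a)|$ copies of $a'$, marked at the tail. These arcs form an Eulerian digraph, so they decompose into a family ${\cal K}$ of marked di-circuits. We have
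$$P(v)=\sum_{a\in E_v}z(a)^+,\qquad N(v)=\sum_{a\in E_v}(-z(a))^+,\qquad\varphi({\cal K})=\widetilde z(A)+\widetilde N(V).$$
Thus $\Psi(z)=k\varphi({\cal K})+\sum_v\beta_v$, where $\beta_v:=\max_X\{f_v(X)-\sum_j\widetilde z(X_j)\}-kN(v)$.

Let $\sigma,\tau\in\{0,1\}$ with $\sigma+\tau\leq k$. Form $X$ from $\sigma$ copies of $E_v$, $\tau$ copies of $\emptyset$, and $k-\sigma-\tau$ copies of $\{a\in E_v:z(a)<0\}$. Then $s\geq\sigma$, $t\geq\tau$ and
$$\beta_v\geq f_v(X)-\sigma P(v)-\tau N(v).$$
This proves \eqref{sb}, and also \eqref{sa} for $k\geq2$.

For \eqref{sa} with $k=1$, it shows that $\beta_v$ is at least the larger of $(w_1(v)-P(v))^+$ and $(w_2(v)-N(v))^+$. Let $d_v$ be the smaller one. For each $v$, add to ${\cal K}$ exactly $d_v$ copies of a pair $\{a,a'\}$ with $a\in E_v$, placing both marks at $v$. These cost $d_v$ and decrease the term of $v$ by $2d_v$. The resulting value in \eqref{sa} is at most $\Psi(z)$.\done

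When $w_2\equiv0$, all marks may be put at the heads, and each circuit may be traversed in its cheaper direction. For $k\geq2$, a pair $\{a,a'\}$ costs $k$ and saves at most $2$, so it can be omitted. Thus \eqref{sa} reduces to \eqref{efk}. For $k=1$, formula \eqref{sa} concerns the problem solved in \cite{BF}.

Let $G$ be a 2-connected perfectly matchable plane bipartite graph. As shown in \cite{EFK,BF}, its planar dual can be oriented so that the reorientations correspond to the perfect matchings of $G$, and the sinks and sources correspond to the alternating faces. The bounded faces alternating with respect to one perfect matching form a {\bf Fries set}, and the largest size of such a set is the Fries number. With $w=1$ on the bounded faces and $w=0$ on the outer face, \eqref{sb} is a min-max formula for the largest union of $k$ Fries sets.

\section{Characterizing the symmetric rewards that obey the formula}

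Theorem \ref{minmax} has a converse.

\begin{THM}\label{conv}
If a family $\Gamma$ of symmetric rewards obeys the formula, then there is a divisor $q$ of $k$ such that every member of $\Gamma$ is $q$-concave.
\end{THM}

\Proof If every divisor fails for some member, then finitely many members exclude all divisors. So we may assume that $\Gamma$ is finite.

Fix a positive integer $M$, and let $L:=\frac1M\Z$ and $L_0:=L\cap[0,k)$. A {\bf staircase} is a non-decreasing function $\theta:L\to\Z$ with $\theta(t+k)=\theta(t)+k$. For a reward $f$ on $E$, a {\bf grid point} is a vector $x\in(L\cap[0,k])^E$. Put
$$\theta[t,x]:=\big(\theta(t+x(e))-\theta(t):e\in E\big)\in\{0,\dots,k\}^E.$$
This vector has period $k$ in $t$, and its average over $t\in L_0$ is $x$. Therefore
\begin{equation}\label{tight}
\avg_{t\in L_0}\widehat f(\theta[t,x])\leq\overline f(x).
\end{equation}
Call $\theta$ {\bf tight} if equality holds for all $f\in\Gamma$ and all grid points $x$.

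\begin{CLAIM}
There is a tight staircase.
\end{CLAIM}

\Proof Start with the digraph on $L_0$ having an edge $st$ whenever $s<t$. Each of its feasible potentials extends by the rule $h(t+k)=h(t)+1$ to a non-decreasing function on $L$.

For every $f\in\Gamma$, every grid point $x$ and every $t\in L_0$, add a node $v$ tied to $t$. For each $e\in E$, add an edge from $v$ to $t+x(e)$ if $t+x(e)<k$, and an edge from $t+x(e)-k$ to $v$ otherwise. Let $a_e\in E_v$ be the arc belonging to this edge. Give $v$ the reward $f$ on the arcs $a_e$, and give zero reward to the nodes of $L_0$. In both cases, for a feasible $h$,
$$(c-\Delta_h)(a_e)=h(t+x(e))-h(t).$$

Let $\pi$ be equal to $t$ on the node $t$ and on the nodes tied to it. Then $\Delta_\pi\leq kc$ and $(kc-\Delta_\pi)(a_e)=x(e)$. By \eqref{weak} and the hypothesis, there are feasible potentials $h_1,\dots,h_k$ with total reward at least $|L_0|\sum_{f,x}\overline f(x)$. Their sum $\theta$ is a staircase. At the node belonging to $(f,x,t)$, the sets $\{e:h_j(t+x(e))>h_j(t)\}$ are upper level sets of $x$. They form a chain, so the reward paid there is $\widehat f(\theta[t,x])$. Hence none of the inequalities \eqref{tight} is strict.\done

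\begin{CLAIM}
If $\theta$ is tight, then so is $\theta_s(t):=\theta(s+\theta(t))$ for every $s\in L$.
\end{CLAIM}

\Proof The function $\theta_s$ is a staircase, and $\theta_s[t,x]=\theta[s+\theta(t),\theta[t,x]]$. Using the tightness of $\theta$ twice,
$$\avg_{s\in L_0}\avg_{t\in L_0}\widehat f(\theta_s[t,x])=\avg_{t\in L_0}\overline f(\theta[t,x])\geq\avg_{t\in L_0}\widehat f(\theta[t,x])=\overline f(x).$$
By \eqref{tight}, no $s$ contributes more than $\overline f(x)$, so each contributes exactly this much. The case of general $s$ follows by periodicity.\done

We now argue as is customary for cores of relational structures. Choose a tight $\theta$ with the least number $r$ of values modulo $k$. Let $\lambda$ and $\lambda+q$ be two values of $\theta$ at minimum distance $q$, so that $q\leq k/r$.

If $\theta(u)=\theta(u+q)$ for some $u\in L$, then $\theta_{u-\lambda}$ has fewer than $r$ values modulo $k$, which is impossible. Hence each value of $\theta$ is taken at no more than $qM$ points. But $r$ consecutive values are taken at $kM$ points altogether. It follows that $qr=k$, that every value is taken at exactly $qM$ points, and that consecutive values differ by $q$. Thus $q$ divides $k$, and $\theta(t)=q\lfloor t/q\rfloor$ up to translations of the argument and the value.

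For this staircase the left-hand side of \eqref{tight} is $f^q(x)$. So $f^q=\overline f$ at all grid points, for all $f\in\Gamma$. Let $M$ run through the factorials. Some divisor $q$ occurs infinitely often, and for this $q$ continuity gives $f^q=\overline f$ everywhere. $\bullet$\done

\section{Link to valued constraint satisfaction}

A {\bf language} on a finite set $B$ is a finite set ${\cal L}$ of functions $B^d\to{\bf Q}\cup\{-\infty\}$, of various arities $d$. An {\bf ${\cal L}$-sum} is a sum of terms, each applying a member of ${\cal L}$ to a list of not necessarily distinct variables.

In the {\bf basic relaxation} of an ${\cal L}$-sum, we choose a distribution $\mu_u$ on $B$ for every variable $u$. For every term we choose a distribution on the tuples where the term is finite. Its marginal in each position must be $\mu_u$, where $u$ is the variable in that position. The sum of the expected values of the terms is to be maximized.

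\begin{THM}[Kolmogorov, Krokhin and Rol\'inek \cite{KKR}; Kozik and Ochremiak \cite{KO}]\label{vcsp}
Suppose that there is an ${\cal L}$-sum with the following two properties. Each variable takes each value of $B$ in some assignment of finite value, and the optimum of the basic relaxation exceeds the maximum of the sum. Then maximizing ${\cal L}$-sums is {\bf NP}-hard. $\bullet$
\end{THM}

This statement combines two results. An instance with the first property is $(1,\infty)$-minimal. By \cite{KKR}, the basic relaxation is exact for such instances whenever ${\cal L}$ has a cyclic fractional polymorphism of arity at least two. By \cite{KO}, applied to a core of ${\cal L}$, a language without such a polymorphism is {\bf NP}-hard.

The basic relaxation prescribes whole marginal distributions, while \eqref{mean} prescribes only means. We shall see that the difference disappears when potentials are spread over a large box.

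\begin{THM}\label{hard}
Let $\Gamma$ be any family of rewards, not necessarily symmetric. If $\Gamma$ does not obey the formula, then computing $\opt$ for $\Gamma$-instances is {\bf NP}-hard. If $\Gamma$ is finite and obeys the formula, then $\opt$ can be computed in polynomial time.
\end{THM}

\Proof For finite $\Gamma$, the program of Lemma \ref{lp} has polynomial size: on an arc ignored by its reward, we only need to require $0\leq c-\Delta_{\pi_j}\leq1$. This proves the second statement.

For the first, fix a $\Gamma$-instance $I$ with $\opt(I)<\opt^*(I)$. Identify a tuple $X$ at $v$ with the array $\xi=(\xi_a:a\in E_v)$, where $\xi_a\in\{0,1\}^k$ records which $X_j$ contain $a$. Let $B:=\{0,\dots,n\}^k$, with $n$ to be chosen later. For each node $v$, define a function $\phi_v$ of $y\in B$ and $(y_a:a\in E_v)\in B^{E_v}$ by
$$\phi_v(y,(y_a)):=f_v(\xi),\qquad\hbox{where }\xi_a:=c(a)+y_a-y.$$
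Its value is $-\infty$ unless every $\xi_a$ is in $\{0,1\}^k$. Let ${\cal L}:=\{\phi_v:v\in V\}$.

Maximizing ${\cal L}$-sums reduces to our problem as follows. Take a root, a node for each variable, and a directed path of $n$ edges from the root to each of these nodes. For a term $\phi_v(y,(y_a))$, add a new node tied to $y$. Join it to each $y_a$ by an edge, directed toward the new node exactly when $c(a)=1$, and give it the reward $f_v$ on these edges. This is a $\Gamma$-instance. The $k$-tuples of feasible potentials vanishing at the root restrict precisely to the assignments of finite value, and the values agree.

Now consider the ${\cal L}$-sum $J$ with variable set $V$, having one term $\phi_v$ for each $v$. This term is applied to $v$ and to the tails of the arcs in $E_v$. Constant assignments have finite value, and the maximum of $J$ is at most $\opt(I)$. By Theorem \ref{vcsp}, it suffices to prove the following.

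\begin{CLAIM}
For large $n$, the optimum of the basic relaxation of $J$ exceeds $\opt(I)$.
\end{CLAIM}

\Proof Take an optimal solution in Lemma \ref{lp}. Let $\lambda_v$ be the distribution of $X^v$, and write $\pi(v):=(\pi_1(v),\dots,\pi_k(v))$. We may assume that $\pi\geq0$. Let $R$ be a large integer, and let $n\geq R+\max_{v,j}\pi_j(v)$. For $T$ uniform in $[0,R)^k$, put $Y_u:=\lfloor\pi(u)+T\rfloor$, and let $\mu_u$ be the distribution of $Y_u$.

Fix $v$, and describe an argument of $\phi_v$ by the pair $(y,\xi)$. We first define a distribution $\mu^0$ with the required marginals. Draw $y$ from $\mu_v$. Then, independently for the arcs $a=uv$, draw $\xi_a$ from the conditional distribution of $c(a)+Y_u-Y_v$ given $Y_v=y$. By \eqref{mean}, this vector lies in $\{0,1\}^k$.

Call $y$ {\bf inner} if $y-\pi(v)+[0,1)^k\subseteq[0,R)^k$. The other values of $y$ have total probability $O(1/R)$. For inner $y$,
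$$\mu^0(y,\xi)=R^{-k}\nu(\xi),$$
where $\nu$ is the distribution of independent bits having the same means as under $\lambda_v$. The support $Q$ of $\nu$ is the vertex set of a face of the cube, and it contains the support of $\lambda_v$.

Write $[\,\cdot\,]$ for a unit point mass. A {\bf square} is a signed measure
$$\omega=[\xi+\alpha+\beta]+[\xi]-[\xi+\alpha]-[\xi+\beta]$$
on $Q$, where $\alpha$ and $\beta$ are the unit vectors of two distinct coordinates $(a,i)$ and $(b,j)$. The functions on $Q$ orthogonal to all squares are exactly the affine ones. Since $\lambda_v-\nu$ is orthogonal to all affine functions, we can write $\lambda_v-\nu=\sum_\omega\gamma_\omega\omega$, with coefficients independent of $R$.

For $y\in\Z^k$, lift $\omega$ to
$$\omega_y:=[y,\xi+\alpha+\beta]+[y',\xi]-[y,\xi+\alpha]-[y',\xi+\beta].$$
Here $y':=y+e_i$ if $a=b$, and $y':=y$ otherwise, $e_i$ being the $i$-th unit vector. In either case, the two arguments of $\phi_v$ with negative sign arise from the two with positive sign by exchanging their entries $y_b$. Hence all marginals of $\omega_y$ vanish.

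Let $\varepsilon>0$ be small. Choose a Lipschitz function $\psi:\R^k\to[0,1-\varepsilon]$ with compact support in $(0,1)^k$ and with integral $\kappa\geq1-2\varepsilon$. Define
$$\mu:=\mu^0+R^{-k}\sum_{y\in\Z^k}\psi(y/R)\sum_\omega\gamma_\omega\omega_y.$$
Then $\mu$ has the same marginals as $\mu^0$. For large $R$, only pairs with $y$ inner and $\xi\in Q$ are affected. For such pairs,
$$R^k\mu(y,\xi)=\nu(\xi)+\psi(y/R)(\lambda_v(\xi)-\nu(\xi))+O(1/R)\geq\varepsilon\nu(\xi)-O(1/R)>0.$$
Thus $\mu$ is an admissible distribution for the term $\phi_v$. As $R\to\infty$, the distribution of $\xi$ under $\mu$ tends to $(1-\kappa)\nu+\kappa\lambda_v$. Doing this for every $v$, we obtain solutions whose values tend to $\opt^*(I)-O(\varepsilon)$. $\bullet$\done

Theorems \ref{minmax}, \ref{conv} and \ref{hard} together give our main result.

\begin{THM}\label{main}
For a family $\Gamma$ of symmetric rewards, the following are equivalent.

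\medskip
{\em (A)} $\Gamma$ obeys the formula.

{\em (B)} There is a divisor $q$ of $k$ such that every member of $\Gamma$ is $q$-concave.

\medskip\noindent
If they hold, then there is a $1/q$-integral optimal circulation, and optimal reorientations can be found in polynomial time, given evaluation oracles for the rewards. If they fail, then computing $\opt$ for $\Gamma$-instances is {\bf NP}-hard. $\bullet$
\end{THM}

For $k=1$, then, the dividing line is supermodularity. For sinks it can be described as follows.

\begin{COR}
Let $\phi:\{0,\dots,k\}\to\Z$ be non-decreasing. Given $D$ and $w:V\to\Z_+$, we wish to maximize $\sum_vw(v)\phi(s_v)$, where $s_v$ is the number of the $k$ reorientations in which $v$ is a sink. Let $\phi^q$ be the linear interpolation of $\phi$ at the multiples of $q$.

The problem is polynomial if $\phi^q$ is concave and $\phi^q\geq\phi$ for some divisor $q$ of $k$, and it is {\bf NP}-hard otherwise. In particular, for $1\leq\ell\leq k$, maximizing the weight of $\{v:s_v\geq\ell\}$ is polynomial if $\ell$ divides $k$, and {\bf NP}-hard otherwise.
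\end{COR}

\Proof On a non-empty set, the reward $f=\phi(s)$ has $f^q(x)=\phi^q(\min x)$. So it is $q$-concave under the stated condition. If the condition fails for all $q$, then the reward $\phi(s)$ on a one-element set is not $q$-concave for any $q$. By Theorem \ref{main}, its instances are {\bf NP}-hard.

In such an instance, suppose that $v$ has its reward on the arc $a=uv$. Add a node $v'$, an edge $vv'$, and an edge between $u$ and $v'$ directed like the edge belonging to $a$. Move the weight of $v$ to $v'$. Every feasible $h$ extends by $h(v')=h(v)$, and then $v'$ is a sink exactly when $a$ is in the reorientation. Conversely, if $v'$ is a sink, then $h(v')=h(v)$, so $a$ is in the reorientation. As $\phi$ is non-decreasing, this is a reduction to the sink problem.

Finally, let $\phi$ be the indicator of $s\geq\ell$. The concavity of $\phi^q$ forces $\phi(q)>0$, that is, $q\geq\ell$. Then $\phi^q(\ell)=\ell/q\geq1$ forces $q=\ell$. If $\ell$ divides $k$, this choice satisfies the condition.\done

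Our reductions do not preserve planarity, and no hardness is claimed for planar digraphs.

\section{Link to tilings}\label{tilings}

One would like to have a condition such as (B) for non-symmetric rewards too. We show that no checkable condition exists.

A {\bf tile system} is a finite set ${\cal T}$ with two binary relations $R_1,R_2$. A {\bf tiling} of a subset of $\Z^2$ is a map $\tau$ from this subset to ${\cal T}$ with $(\tau(x),\tau(x+e_i))\in R_i$ whenever both points are in the subset. Berger \cite{Be} proved that it is undecidable whether a given system tiles $\Z^2$. By compactness, a system that does not tile $\Z^2$ fails to tile some finite square.

\begin{THM}\label{undec}
No algorithm decides, given $k$ and a finite family $\Gamma$ of rewards, whether $\Gamma$ obeys the formula.
\end{THM}

\Proof Given a tile system, add three {\bf special} tiles, unrelated to the old ones. On them, let $R_1$ and $R_2$ be the graphs of two different transpositions $\sigma_1$ and $\sigma_2$. Since $\sigma_1\sigma_2$ and $\sigma_2\sigma_1$ differ at every special tile, these tiles cannot fill a $2\times2$ square. So the enlarged system ${\cal T}$ tiles $\Z^2$ if and only if the original one does.

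For $x\in\Z^3$ write $|x|:=x_1+x_2+x_3$, and let $\one:=(1,1,1)$. Let $\tau:\Z^3\to{\cal T}$ be invariant under translation by $\one$. Define a vector $g^\tau(x)$, with coordinates indexed by $(t,i)\in{\cal T}\times\{0,1,2\}$, by
$$g^\tau_{t,i}(x):=\Big\lfloor\frac{|x|+i}3\Big\rfloor+\begin{cases}1&\hbox{if }|x|+i\equiv2\pmod3\hbox{ and }\tau(x)=t,\\0&\hbox{otherwise.}\end{cases}$$
Then $g^\tau$ is non-decreasing, and $g^\tau(x+\one)=g^\tau(x)+1$.

The vector $g^\tau(x+e_3)-g^\tau(x)$ consists of three $(0,1)$-blocks, one for each $i$. One block is zero, another has a single $1$, and the third has a single $0$, in position $\tau(x)$. As $|{\cal T}|\geq3$, the third block can be recognized. Hence there is a map $F$ from integer vectors to ${\cal T}$, independent of $\tau$ and $x$, such that
\begin{equation}\label{decode}
F(g^\tau(x+e_3)-g^\tau(x))=\tau(x).
\end{equation}

Let $k:=3+3|{\cal T}|$. We describe tuples by arrays $\xi$, as in the previous section. Each $k$-vector is split into its first three coordinates, marked by a prime, and the rest, marked by two primes. The family $\Gamma$ has seven members. Six of them are the {\bf linear} rewards $\pm|X_j|$, $j=1,2,3$, on a one-element set. The seventh is a {\bf penalty} on the set
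$$E:=\{e_1,\ e_2,\ e_3,\ e_1+e_3,\ e_2+e_3\}.$$
Its value is $-1$ if $\xi'_e=e$ for every $e\in E$ and
$$\big(F(\xi''_{e_3}),\,F(\xi''_{e_i+e_3}-\xi''_{e_i})\big)\notin R_i\quad\hbox{for $i=1$ or $i=2$}.$$
Otherwise its value is $0$. We show that $\Gamma$ obeys the formula if and only if ${\cal T}$ tiles $\Z^2$.

Suppose that $\tau$ is a tiling of $\Z^2$, and extend it to $\Z^3$ by invariance under $\one$. Let $I$ be a $\Gamma$-instance, and let $I_0$ arise from it by deleting the penalties. The instance $I_0$ splits into three instances with $k=1$ and modular rewards. By Theorem \ref{minmax}, $\opt(I_0)=\opt^*(I_0)\geq\opt^*(I)$.

Take optimal potentials $h':V\to\Z^3$ for $I_0$, and put $h'':=g^\tau\circ h'$. The properties of $g^\tau$ show that the coordinates of $h''$ are feasible, and that $\xi''_a=g^\tau(h'(v)+\xi'_a)-g^\tau(h'(v))$ for $a\in E_v$. By \eqref{decode}, no penalty is paid. Hence $\opt(I)=\opt(I_0)\geq\opt^*(I)$.

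Suppose now that a finite square $Q\subseteq\Z^2\times\{0\}$ has no tiling. Take the digraph with an edge from $x$ to $x+e$ for all $x\in Q$ and $e\in E$. At each $x\in Q$, place the penalty on these five edges, so that $\xi_e=h(x+e)-h(x)$. For each such edge and each $j\leq3$, add a node tied to $x$, with an edge to $x+e$. On this edge, give the new node the reward $|X_j|$ if the $j$-th coordinate of $e$ is $1$, and $-|X_j|$ otherwise. Let $W$ be the number of rewards with positive sign.

A total of at least $W$ requires that $\xi'_e=e$ everywhere and that no penalty be paid. But then $x\mapsto F(h''(x+e_3)-h''(x))$ is a tiling of $Q$. Thus $\opt<W$ for this instance.

On the other hand, apply Lemma \ref{lp} with $\pi'(x):=x$ and with all coordinates of $\pi''(x)$ equal to $|x|/3$. Tied nodes receive equal values. The linear rewards then total $W$.

At a node of $Q$, use the following random array. Choose $y\in\{0,e_1,2e_1\}$ and a special tile $t$, uniformly and independently. Let $\tau$ be $\sigma_i(t)$ on $y+e_i+\Z\one$ for $i=1,2$, and $t$ elsewhere. Put
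$$\xi'_e:=e,\qquad\xi''_e:=g^\tau(y+e)-g^\tau(y).$$
By \eqref{decode}, there is no penalty. Each of $\tau(y)$ and $\tau(y+e)$ is a uniform special tile independent of $y$, so every coordinate of $\xi''_e$ has mean $|e|/3$, as \eqref{mean} requires. The ignored arcs are chosen independently with the prescribed means. Hence $\opt^*\geq W$, and the formula fails.\done

\begin{thebibliography}{99}
\bibitem{AA} H. Abeledo and G. Atkinson, A min-max theorem for plane bipartite graphs, {\em Discrete Appl. Math.} 158 (2010).
\bibitem{BF} E. B\'erczi-Kov\'acs and A. Frank, A network flow approach to a common generalization of Clar and Fries numbers, arXiv:2307.03285.
\bibitem{Be} R. Berger, The undecidability of the domino problem, {\em Mem. Amer. Math. Soc.} 66 (1966).
\bibitem{BT} S. Bessy and S. Thomass\'e, Spanning a strong digraph by $\alpha$ circuits: a proof of Gallai's conjecture, {\em Combinatorica} 27 (2007).
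\bibitem{BMM} M. Bodirsky, B. Martin and A. Mottet, Discrete temporal constraint satisfaction problems, {\em J. ACM} 65 (2018).
\bibitem{EFK} D. Erd\H os, A. Frank and K. Kun, Sink-stable sets of digraphs, arXiv:1205.6071.
\bibitem{Fr} A. Frank, An algorithm for submodular functions on graphs, {\em Ann. Discrete Math.} 16 (1982), 97--120.
\bibitem{GK} C. Greene and D. J. Kleitman, The structure of Sperner $k$-families, {\em J. Combin. Theory Ser. A} 20 (1976), 41--68.
\bibitem{KKR} V. Kolmogorov, A. Krokhin and M. Rol\'inek, The complexity of general-valued CSPs, {\em SIAM J. Comput.} 46 (2017), 1087--1110.
\bibitem{KO} M. Kozik and J. Ochremiak, Algebraic properties of valued constraint satisfaction problem, {\em Proc. ICALP 2015}, Part I, 846--858.
\bibitem{Lo} L. Lov\'asz, Submodular functions and convexity, in {\em Mathematical Programming: The State of the Art}, Springer, 1983, 235--257.
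\bibitem{Mi} G. J. Minty, A theorem on $n$-coloring the points of a linear graph, {\em Amer. Math. Monthly} 69 (1962).
\bibitem{Mu} K. Murota, {\em Discrete Convex Analysis}, SIAM, 2003.
\bibitem{Se} A. Seb\H o, Minmax relations for cyclically ordered digraphs, {\em J. Combin. Theory Ser. B} 97 (2007), 518--552.
\bibitem{TZ} J. Thapper and S. \v Zivn\'y, The complexity of finite-valued CSPs, {\em J. ACM} 63 (2016); arXiv:1210.2987.
\end{thebibliography}

\end{document}
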